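\documentclass{amsart}

\usepackage[margin=1.4in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\ocM{\overline{\mathcal{M}}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PH{\mathit{PH}}

\title[Odd cohomology vanishing via interpolation]{Interpolation and odd cohomology vanishing on moduli spaces of stable curves}
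\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergstr\"om, Faber, and Payne that $\ocM_{g,n}$ has no rational cohomology in odd degrees below $11$. The proof follows one graded piece of the weight filtration through the classical equations for curves of genus at most $5$, and handles the marked points by a single interpolation argument. It uses neither point counts nor Chow groups. As a by-product, we recover the polynomiality of $\#\ocM_{g,n}(\F_q)$ for $2g+n \leq 11$.
\end{abstract}

\maketitle

\section{Introduction}

Arbarello and Cornalba proved in 1998 that the moduli spaces of stable curves have no rational cohomology in degrees $1$, $3$, and $5$, and they raised the same question in degrees $7$ and $9$ \cite{AC98}. Their argument restricts classes to the boundary, and so reduces each degree to finitely many base cases. The last cases needed, in genus $4$, were settled more than twenty years later by Bergstr\"om, Faber, and Payne \cite[Theorem~1.1]{BFP24}. We give a short proof of their result.

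\begin{theorem} \label{thm:main}
If $k \leq 9$ is odd, then $H^k(\ocM_{g,n}) = 0$ for all $g$ and $n$.
\end{theorem}

\noindent The range cannot be enlarged, since the cusp form of weight $12$ gives a nonzero class in $H^{11}(\ocM_{1,11})$. We always assume $2g-2+n>0$, and cohomology has rational coefficients.

We know of two earlier proofs. Both run the Arbarello--Cornalba induction after determining the whole cohomology of $\ocM_{g,n}$ in the base cases. The proof in \cite{BFP24} counts points of $\ocM_{4,n}$ over finite fields with a sieve. It takes lower genus from \cite{Kee92, Get98, Ber08, Ber09}, and avoids genus $5$ by means of \cite{CFP12, MSS13}. The second proof, explained in \cite[Remark~4.4]{Lar26}, takes its base cases from the work of Canning and Larson \cite{CL26}, which builds on \cite{Kee92, Bel98, CL22}. They study the Chow rings of pointed Hurwitz spaces, establish a K\"unneth property for Chow groups, and pass to cohomology by decomposing the diagonal.

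Our proof keeps track of much less. For a variety or Deligne--Mumford (DM) stack $X$, the weights of $H^k_c(X)$ are at most $k$. We consider only the \emph{pure part}
\[
\PH^k_c(X) := \gr^W_k H^k_c(X).
\]

\begin{definition}
We say that $X$ is \emph{even} if $\PH^k_c(X) = 0$ for all odd $k$.
\end{definition}

\begin{theorem} \label{thm:even}
If $g = 0$ or $2g+n \leq 11$, then $\cM_{g,n}$ is even.
\end{theorem}

\noindent Theorem~\ref{thm:main} follows from this and Harer's bound on the cohomological dimension of $\cM_{g,n}$, with no induction on $g$ and $n$.

Unlike a polynomial point count, evenness passes to arbitrary open subsets. Singular curves can therefore be discarded without being examined. Evenness also descends along principal bundles for connected groups, so we are free to choose coordinates and equations for our curves. Once this is done, passing through the marked points is a linear condition on the equations. In the range of Theorem~\ref{thm:even} these conditions are independent, so the space of equations with marked points is open in a vector bundle, and is even. The only outside inputs are Harer's theorem, the formal properties of weights, and the classical projective models of curves of genus at most $5$.

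Keeping track of Galois actions in the same argument gives the following.

\begin{corollary} \label{cor:count}
If $2g+n \leq 11$, then $\#\ocM_{g,n}(\F_q) = \sum_i \dim H^{2i}(\ocM_{g,n}) \, q^i$ for every prime power $q$.
\end{corollary}

\noindent This includes the polynomiality of $\#\ocM_{4,n}(\F_q)$ for $n \leq 3$, first proved in \cite{BFP24}. That paper also computes the coefficients. We do not recover them, and Theorem~\ref{thm:main} does not need them.

\begin{remark}
None of the statements above is new; Theorem~\ref{thm:even} can be deduced from \cite{CL26} and \cite[Lemma~4.3]{CLP24}. The work of Canning and Larson \cite{CL22, CL26} is the closest to ours. From it we take the plan of stratifying by gonality and showing that marked points impose independent conditions. Pointed plane cubics were used in genus $1$ by Belorousski \cite{Bel98}, and pointed nets of quadrics in genus $5$ by Liu \cite{Liu25}. The role of pure weight cohomology is implicit in \cite{AC98} and explicit in \cite{CLP24}. Its formal resemblance to Chow groups appears in \cite{Tot14}, and Proposition~\ref{prop:descent} is modeled on Vistoli's description of the Chow groups of a principal bundle \cite{Vis87}. Our contribution is to apply this geometry directly to the pure part. The K\"unneth formula is then automatic, no classes have to be identified, and one argument covers every genus from $1$ to $5$.
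\end{remark}

\section{Reduction to the open moduli spaces} \label{sec:reduction}

Here we record two formal properties of the pure part and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:even}.

By a \emph{space} we mean a reduced, separated DM stack of finite type over $\C$. Its rational cohomology is that of its coarse space. We use the following standard facts \cite{Del74, PS08}. The group $H^k_c(X)$ has a mixed Hodge structure with weights at most $k$, which is pure of weight $k$ if $X$ is smooth and proper. These structures are compatible with proper pullback, excision, the K\"unneth formula, and Poincar\'e duality. Finally, $\gr^W_k$ is an exact functor.

Let $Z \subset X$ be closed. Since $H^{k-1}_c(Z)$ has no part of weight $k$, excision gives an exact sequence
\begin{equation} \label{eq:excision}
0 \to \PH^k_c(X \smallsetminus Z) \to \PH^k_c(X) \to \PH^k_c(Z).
\end{equation}
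Thus an open subspace of an even space is even. Also, if $X$ has a finite filtration by closed subspaces, and $\PH^k_c$ vanishes on the successive differences, then $\PH^k_c(X) = 0$. The bound on weights likewise turns the K\"unneth formula into
\begin{equation} \label{eq:kunneth}
\PH^k_c(X \times Y) = \bigoplus_{i+j=k} \PH^i_c(X) \otimes \PH^j_c(Y).
\end{equation}

The rational cohomology of $\cM_{g,n}$ is that of the mapping class group, to which the following applies.

\begin{theorem*}[{\cite[Theorem~4.1]{Har86}}]
For $g \geq 1$, the mapping class group of a genus $g$ surface with $n$ marked points has virtual cohomological dimension $4g-4+n$ if $n > 0$, and $4g-5$ if $n = 0$.
\end{theorem*}

\noindent Since $\cM_{g,n}$ is smooth of real dimension $6g-6+2n$, Poincar\'e duality gives
\begin{equation} \label{eq:harer}
H^k_c(\cM_{g,n}) = 0 \quad \mbox{ for } g \geq 1 \mbox{ and } k < 2g-2+n.
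\end{equation}

\begin{proof}[Proof that Theorem~\ref{thm:even} implies Theorem~\ref{thm:main}]
First, $\PH^j_c(\cM_{g,n}) = 0$ for all odd $j \leq 9$ and all $(g,n)$. Indeed, either Theorem~\ref{thm:even} applies, or else $g \geq 1$ and $2g-2+n \geq 10$, and then \eqref{eq:harer} applies.

Filter $\ocM_{g,n}$ by the number of nodes. Each successive difference is a disjoint union of strata
\[
\cM_\Gamma = \Big[ \Big( \prod_{v} \cM_{g_v,n_v} \Big) \big/ \Aut(\Gamma) \Big],
\]
where $\Gamma$ is a stable graph and $v$ runs over its vertices. By \eqref{eq:kunneth}, $\PH^k_c(\cM_\Gamma)$ is the space of $\Aut(\Gamma)$-invariants in
\[
\bigoplus_{\sum k_v = k} \ \bigotimes_v \PH^{k_v}_c(\cM_{g_v,n_v}).
\]
If $k \leq 9$ is odd, then in each summand some $k_v$ is odd and at most $9$, so the summand vanishes. By \eqref{eq:excision}, it follows that $\PH^k_c(\ocM_{g,n}) = 0$. This group is all of $H^k(\ocM_{g,n})$, because $\ocM_{g,n}$ is smooth and proper.
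\end{proof}

\section{Descending evenness along principal bundles} \label{sec:descent}

In this section we show that evenness can be checked after choosing coordinates.

\begin{lemma} \label{lem:affine}
Let $Y \to X$ be a morphism of smooth spaces that is, \'etale locally on $X$, a product with $\A^r$. Then $\PH^{k+2r}_c(Y) \cong \PH^k_c(X)(-r)$. In particular, $Y$ is even if and only if $X$ is.
\end{lemma}

\begin{proof}
The fibers are contractible, so pullback $H^\bullet(X) \to H^\bullet(Y)$ is an isomorphism. Now apply Poincar\'e duality.
\end{proof}

\begin{proposition} \label{prop:descent}
Let $G$ be a connected linear algebraic group, and let $Y \to X$ be a principal $G$-bundle over a smooth space. If $Y$ is even, then so is $X$.
\end{proposition}

\begin{proof}
Suppose first that $G = \G_m$. Then $Y$ is the complement of the zero section in a line bundle over $X$. Applying \eqref{eq:excision} to the zero section and using Lemma~\ref{lem:affine}, we get an exact sequence
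\begin{equation} \label{eq:gysin}
0 \to \PH^{k+2}_c(Y) \to \PH^k_c(X)(-1) \to \PH^{k+2}_c(X).
\end{equation}
For odd $k$ the first term vanishes, so $\dim \PH^k_c(X) \leq \dim \PH^{k+2}_c(X)$. These groups vanish for large $k$, and hence $X$ is even. The case of a torus follows by dividing out one factor $\G_m$ at a time.

In general, choose a maximal torus and a Borel subgroup $T \subset B \subset G$, and factor the map as
\[
Y \to [Y/T] \to [Y/B] \xrightarrow{\ \pi \ } X.
\]
We have just seen that $[Y/T]$ is even. The middle map is a bundle whose fiber $B/T$ is an affine space, so $[Y/B]$ is even, by Lemma~\ref{lem:affine}. The map $\pi$ is smooth and proper, with fiber the flag variety $G/B$. If $e$ is the Euler class of its relative tangent bundle, then $\pi_*(e \cup \pi^* a) = \chi(G/B) \cdot a$ for $a \in H^k_c(X)$. Since $\chi(G/B) \neq 0$, the map $\pi^*$ is injective on $H^k_c$, and hence on $\PH^k_c$. Thus $X$ is even.
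\end{proof}

\section{Equations for curves of genus at most five} \label{sec:models}

We now recall how each smooth curve of genus $1 \leq g \leq 5$ is cut out of a projective variety $P$ by a section of a sum of line bundles $E$. Write $\Sigma_e$ for the Hirzebruch surface with a section of self-intersection $-e < 0$. Let $f$ be the class of a fiber and $\sigma$ the class of a section disjoint from the negative one, so $\sigma^2 = e$. In the table, $\delta$ is the smallest degree of a summand of $E$ on the curve. The last column will be used in \S\ref{sec:interpolation}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l||c|c|c|c|}
\hline
\mbox{curves} & P & E & \delta & \delta - 2g + 1 \\ \hline\hline
\mbox{(A) genus $1$} & \P^2 & \cO(3) & 9 & 8 \\ \hline
\mbox{(B) hyperelliptic, $g \geq 2$} & \Sigma_{g+1} & \cO(2\sigma) & 4g+4 & 2g+5 \\ \hline
\mbox{(C) genus $3$, not hyperelliptic} & \P^2 & \cO(4) & 16 & 11 \\ \hline
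\mbox{(D) genus $4$, not hyperelliptic} & \P^3 & \cO(2) \oplus \cO(3) & 12 & 5 \\ \hline
\mbox{(E) genus $5$, gonality $4$} & \P^4 & \cO(2)^{\oplus 3} & 16 & 7 \\ \hline
\mbox{(F) genus $5$, gonality $3$} & \Sigma_1 & \cO(3\sigma + 2f) & 21 & 12 \\ \hline
\end{array}
\]

In each case, let $U \subset H^0(P,E)$ be the open set of sections whose zero scheme is a smooth curve, and let $V = U/\Aut(E)$ be the smooth variety parametrizing these curves. When $E$ has rank $1$, $V$ is open in a linear system. In case (D) it is open in a $\P^{15}$-bundle over the $\P^9$ of quadrics, and in case (E) it is open in $\Gr(3,15)$. The map $U \to V$ is a principal bundle for $\Aut(E)$, which is $\G_m$, $\G_a^4 \rtimes \G_m^2$, or $\GL_3$, respectively. The group $\Aut(P)$ acts on $V$. It is either a projective linear group or
\[
\Aut(\Sigma_e) = \G_a^{e+1} \rtimes (\GL_2/\mu_e).
\]
All of these groups are connected. Let $V_m$ be the smooth variety of tuples $(C; p_1, \ldots, p_m)$, where $C \in V$ and the $p_i$ are distinct points of $C$.

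\begin{proposition} \label{prop:models}
In cases {\rm (B)--(F)}, $V_n$ is a principal $\Aut(P)$-bundle over the locus of curves of that type in $\cM_{g,n}$. In case {\rm (A)}, for $n \geq 2$, an open subset of $V_{n-1}$ is a principal $\Aut(P)$-bundle over $\cM_{1,n}$.
\end{proposition}

These presentations are well known. We include the verification, starting from three classical facts about canonical curves \cite[\S\S III.2--III.3]{ACGH85}, \cite[\S 6]{Sch86}.
\begin{enumerate}[(i)]
\item For a canonical curve $C$, the restrictions $H^0(\P^{g-1}, \cO(d)) \to H^0(C, \cO(d))$ are surjective. This is Noether's theorem.
\item The canonical curves of types (C), (D), and (E) are exactly the smooth complete intersections listed in the table.
\item The quadrics through a trigonal canonical curve of genus $5$ cut out a smooth cubic scroll, that is, a copy of $\Sigma_1$ embedded by $|\sigma + f|$. The curve has class $3\sigma + 2f$ on this scroll.
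\end{enumerate}

\begin{proof}
In cases (B)--(F) it suffices to treat $n = 0$ and pull back to $\cM_{g,n}$.

\smallskip

(A): Given $(C; p_1, \ldots, p_n)$, embed $C$ as a plane cubic by $|2p_1 + p_n|$ and retain the first $n-1$ markings. Conversely, given $(C; p_1, \ldots, p_{n-1}) \in V_{n-1}$, the degree $1$ bundle $\cO_C(1)(-2p_1)$ is $\cO_C(p_n)$ for a unique point $p_n$. Both constructions work in families. They identify $\cM_{1,n}$ with the open substack of $[V_{n-1}/\PGL_3]$ on which $p_n$ differs from the other markings.

\smallskip

(B): A member of $|2\sigma|$ has equation $ay^2 + by + c = 0$, where $y$ is the fiber coordinate on the total space of $\cO_{\P^1}(g+1)$ and $a$, $b$, $c$ are binary forms of degrees $0$, $g+1$, $2g+2$. It is smooth exactly when $a \neq 0$ and $b^2 - 4ac$ has $2g+2$ distinct roots. Scale so that $a = 1$. The subgroup $\G_a^{g+2} \subset \Aut(P)$ translates $y$. It fixes $b^2 - 4c$ and acts simply transitively on the choices of $b$. Hence $[V/\Aut(P)]$ is the quotient by $\GL_2/\mu_{g+1}$ of the space of binary forms of degree $2g+2$ with distinct roots. This quotient is the stack of hyperelliptic curves \cite[\S 4]{AV04}.

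\smallskip

(C), (D), (E): The canonical embedding exists in families, so the nonhyperelliptic locus in $\cM_g$ is $[K_g/\PGL_g]$, where $K_g$ is the Hilbert scheme of smooth canonical curves in $\P^{g-1}$. By (i), the forms of a given degree that vanish on these curves make up a vector bundle on $K_g$. By (ii), these bundles define a morphism to $V$ from the locus of curves of the given type, inverse to the natural map from $V$ to $K_g$.

\smallskip

(F): Fix a cubic scroll $\Sigma_1 \subset \P^4$. Its canonical class is $-2\sigma - f$, so by adjunction every $C \in V$ is a canonical curve of genus $5$, and the ruling makes it trigonal. Now send each curve in $K_5$ to its net of quadrics. By (iii), this maps the trigonal locus equivariantly onto the orbit $\PGL_5/\Aut(\Sigma_1) \subset \Gr(3,15)$ of the net of the scroll, with fiber $V$. The trigonal locus is therefore $\PGL_5 \times^{\Aut(\Sigma_1)} V$, and its quotient by $\PGL_5$ is $[V/\Aut(\Sigma_1)]$.
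\end{proof}

\section{Adding marked points by interpolation} \label{sec:interpolation}

The following proposition treats all six cases at once. The idea is to choose the points first and the equations second.

\begin{proposition} \label{prop:interpolation}
In each of the cases {\rm (A)--(F)}, $V_m$ is even for $0 \leq m \leq \delta - 2g + 1$.
\end{proposition}

\begin{proof}
Let $I \subset P^m$ be the open set of tuples $(p_1, \ldots, p_m)$ for which the evaluation map
\[
H^0(P,E) \to E|_{p_1} \oplus \cdots \oplus E|_{p_m}
\]
is surjective. The kernels form a vector bundle $N \to I$. The projective variety $P^m$ has no odd cohomology, so it is even. Hence $I$ is even, by \eqref{eq:excision}, and $N$ is even, by Lemma~\ref{lem:affine}.

We claim that $(p_1, \ldots, p_m) \in I$ whenever $(C; p_1, \ldots, p_m) \in V_m$. Let $L$ be one of the summands of $E$, and factor evaluation as
\[
H^0(P,L) \to H^0(C, L|_C) \to L|_{p_1} \oplus \cdots \oplus L|_{p_m}.
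\]
If $P$ is a surface, then $L = \cO_P(C)$, and the first map is surjective because $H^1(P, \cO_P) = 0$. In the remaining cases (D) and (E), it is surjective by Noether's theorem. The second map is surjective because $L|_C(-p_1 - \cdots - p_m)$ has degree at least $\delta - m \geq 2g-1$, and so has no $H^1$. This proves the claim.

By the claim, $U \times_V V_m$ is the open subset of $N$ where the section lies in $U$. It is therefore even. It is also a principal $\Aut(E)$-bundle over $V_m$, so $V_m$ is even, by Proposition~\ref{prop:descent}.
\end{proof}

\section{Proof of Theorem~\ref{thm:even} and Corollary~\ref{cor:count}}

It remains to compare the number of marked points with the last column of the table.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The space $\cM_{0,n}$ is open in $\A^{n-3}$, and the coarse space of $\cM_{1,1}$ is $\A^1$, so both are even.

Suppose $g = 1$ and $2 \leq n \leq 9$. Then $n - 1 \leq 8$, so $V_{n-1}$ is even, by Proposition~\ref{prop:interpolation}. The same holds for its open subsets. By Propositions~\ref{prop:models} and \ref{prop:descent}, $\cM_{1,n}$ is even.

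Suppose $2 \leq g \leq 5$ and $n \leq 11 - 2g$. Filter $\cM_{g,n}$ by the closed loci of curves of gonality at most $2$, $3$, and $4$. The nonempty differences are loci of types (B)--(F). In each of these cases the table shows that $11 - 2g \leq \delta - 2g + 1$, so $V_n$ is even. By Propositions~\ref{prop:models} and \ref{prop:descent}, each locus is even, and by \eqref{eq:excision}, so is $\cM_{g,n}$.
\end{proof}

\noindent By \S\ref{sec:reduction}, this completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
For Theorem~\ref{thm:main}, cases (E) and (F) serve only to show that $\PH^9_c$ vanishes on $\cM_5$ and $\cM_{5,1}$. They can be omitted by a reader willing to quote the vanishing of $H^{4g-5}(\cM_g)$ and $H^{4g-3}(\cM_{g,1})$ from \cite{CFP12, MSS13}, as is done in \cite{BFP24}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
All spaces and maps used above are defined over $\Q$, and the groups have split maximal tori and Borel subgroups over $\Q$. Fix a prime $\ell$. Under the comparison with \'etale cohomology, the weight filtration is Galois stable \cite{Del75}. Thus $\PH^k_c(X) \otimes \Q_\ell$ is a Galois representation, and the maps between pure parts in \S\S\ref{sec:reduction}--\ref{sec:descent} are equivariant. Say that $X$ is \emph{Tate} if it is even and, for each $i$, all composition factors of $\PH^{2i}_c(X) \otimes \Q_\ell$ are $\Q_\ell(-i)$.

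Affine spaces and the cellular varieties $P^m$ are Tate. By \eqref{eq:excision} and \eqref{eq:kunneth}, the property passes to open subspaces, to stratified unions, and to finite quotients of products. Lemma~\ref{lem:affine} and Proposition~\ref{prop:descent} also hold with ``Tate'' in place of ``even''; in the case $G = \G_m$, use \eqref{eq:gysin} and descending induction on $k$. The proof of Theorem~\ref{thm:even} therefore shows that $\cM_{g,n}$ is Tate for $2g+n \leq 11$.

For a stable graph of type $(g,n)$, the positive integers $2g_v - 2 + n_v$ sum to $2g-2+n$, so $2g_v + n_v \leq 2g+n$ at every vertex. Hence every stratum of $\ocM_{g,n}$ is Tate for $2g+n \leq 11$, and so is $\ocM_{g,n}$ itself. Now let $q$ be a prime power, and take $\ell$ prime to $q$. As $\ocM_{g,n}$ is smooth and proper over $\Z$, base change \cite[Proposition~3.1]{vdBE05} shows that its cohomology over $\overline{\F}_q$ vanishes in odd degrees, and that every eigenvalue of geometric Frobenius in degree $2i$ is $q^i$. The trace formula for stacks \cite{Beh93} gives the stated count.
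\end{proof}

\end{document}
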